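\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{~\fbox{}\medskip}

\begin{document}

\title{\LARGE\bf The Percolation Exploration Path and $SLE_6$:\\
Convergence from the One-Arm Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Smirnov and of Camia and Newman
that the exploration path of critical site percolation on the triangular
lattice converges to chordal $SLE_6$. It covers the uniform metric on
curves, every Jordan domain, and every lattice approximation whose
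boundary converges uniformly. The percolation inputs are Cardy's formula
in a fixed smooth domain, the Russo-Seymour-Welsh one-arm bound and the
van den Berg-Kesten inequality. No multi-arm exponent and no general
precompactness theorem for random curves is used.
\end{abstract}

\noindent {\bf Keywords:} percolation, exploration path, SLE, Cardy's
formula, Loewner equation, tightness.

\noindent {\bf AMS Subject Classification:} 60K35, 60J67, 82B43, 30C35.

\section{Synopsis}

We reprove the main result (Theorem~5) of Camia and Newman~\cite{cn} in
its full generality; it is Theorem~\ref{main} below. The argument also
yields convergence in the capacity parametrization, jointly with the
Loewner driving function.

It is well known that Cardy's formula identifies the driving function
after a short computation. What makes the existing proofs long is that
the driving function does not control the curve. The path might travel a
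macroscopic distance while gaining almost no capacity, by entering a
nearly closed pocket or by running along its own past or along the
boundary.

We exclude all of this on the lattice, before taking any limit. First,
every macroscopic piece of the path visits a ball that is disjoint from
the boundary and from the earlier part of the path (Lemma~\ref{fresh}).
Second, if the path is to get close to a given point $z$, then during its
approach both colors must keep a definite share of the harmonic measure
seen from $z$ (Lemma~\ref{angle}). Both facts come from the one-arm bound.
Given the second, Loewner's equation at $z$ shows that the approach takes
a definite amount of capacity and ends by a bounded time. Together with
the first, this says that the paths are equicontinuous on $[0,\infty]$
with high probability (Theorem~\ref{tight}).

The proof thus has two independent parts: Sect.~\ref{sec-cardy} extracts
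two approximate martingales from Cardy's formula, and
Sect.~\ref{sec-tight} proves equicontinuity. They are combined in
Sect.~\ref{sec-conv}.

\section{Introduction}

Schramm~\cite{schramm} introduced $SLE_\kappa$ and proposed $SLE_6$ as the
scaling limit of the percolation exploration path.
Smirnov~\cite{smirnov} proved Cardy's formula~\cite{cardy} on the
triangular lattice and outlined how convergence of the path should follow.
A detailed proof was given by Camia and Newman~\cite{cn}. They take
subsequential limits using the work of Aizenman and Burchard~\cite{ab},
and show that these limits have a spatial Markov property. This requires
the six-arm bound in the interior and a long analysis of close approaches
to a rough boundary.

A second route was proposed by Smirnov~\cite{icm}, following the treatment
of loop-erased random walk by Lawler, Schramm and Werner~\cite{lsw}. One
shows that subsequential limits are Loewner curves, and then uses a
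crossing probability as a martingale. This is carried out in Werner's
lectures~\cite{werner} and by Binder, Chayes and Lei~\cite{bcl}; see also
the survey~\cite{bdc}. Both \cite{werner} and \cite{bcl} rely
on~\cite{ab}, and the hypotheses of~\cite{bcl} include five-arm and
half-plane three-arm bounds. The regularity step can also be taken from
the general theory of Kemppainen and Smirnov~\cite{ks}, which builds
on~\cite{ab} and needs only a crossing estimate as input, but whose proof
is substantial. Sheffield and Sun~\cite{ss} give a different general
criterion, which asks for convergence of driving functions in both
directions and toward a dense set of targets.

We follow the martingale route, and we claim no novelty for the
computation in Lemma~\ref{mart}. Cardy's formula in varying domains is
also known~\cite{cn,bcl,khs}. We nevertheless derive the case we need
(Theorem~\ref{slit}) from the formula in a fixed smooth domain, by a
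lowest-crossing argument of a familiar kind (compare~\cite{br,scsm}).

The simplification is Sect.~\ref{sec-tight}. Its two lemmas and one
computation replace the tightness theorem of~\cite{ab}, the multi-arm
bounds, the boundary analysis of~\cite{cn} and the regularity theory
of~\cite{ks}. The ingredients have precedents. Lemma~\ref{fresh} is
related to the exclusion of ``doubling back'' in~\cite{bcl} and to time
separation in~\cite{ss}. Lemma~\ref{angle} rests on the principle that an
interface rarely enters a region bounded by one color, which is used
in~\cite{he,werner} and is the ``unforced crossing'' condition
of~\cite{ks}. The identities~(\ref{flow}) are standard in the study of
$SLE$~\cite{rs,lawler}. What we have not seen elsewhere is their use to
read off a modulus of continuity for the lattice path directly.

Sects.~\ref{sec-def} and~\ref{sec-lat} fix notation and state the
one-arm bound. Sects.~\ref{sec-cardy}--\ref{sec-conv} contain the proof,
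with the main theorem at the end. The classical facts about conformal maps
that we use are stated in the appendix.

\section{Preliminary Definitions}\label{sec-def}

We write $\HH$ for the upper half-plane, $\DD$ for the unit disc, and
$B(z,r)$, $\overline B(z,r)$ for the open and closed discs of center $z$
and radius $r$. Throughout, $D$ is a bounded Jordan domain and $a\neq b$
are points of $\partial D$. We fix a conformal map $\phi:\HH\to D$ with
$\phi(0)=a$ and $\phi(\infty)=b$. It extends to a homeomorphism of
$\overline\HH\cup\{\infty\}$ onto $\overline D$.

\subsection{The Space of Curves}

The distance between two curves is
\begin{equation}\label{metric}
{\rm d}(\gamma_1,\gamma_2)=\inf\sup_{t\in[0,1]}|\gamma_1(t)-\gamma_2(t)|,
\end{equation}
with the infimum taken over increasing reparametrizations. We will work in
the space $C[0,\infty]$ of continuous maps from the compact interval
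$[0,\infty]$ to $\mathbb C$, with the supremum norm. Convergence there
implies convergence for~(\ref{metric}).

\subsection{Loewner Chains and Chordal $SLE_6$}

For a continuous $W:[0,\infty)\to\mathbb R$ with $W_0=0$, the equation
\begin{equation}\label{loewner}
\partial_t g_t(w)=\frac{2}{g_t(w)-W_t},\qquad g_0(w)=w,
\end{equation}
defines conformal maps $g_t$ from a strictly decreasing family of domains
$H_t\subset\HH$ onto $\HH$. We use three basic facts (Chapter~4
of~\cite{lawler}).
\begin{itemize}
\item[(L1)] A simple curve $\beta$ in $\HH$ from $0$ to $\infty$ with
unbounded imaginary part has a unique parametrization by $[0,\infty)$,
called {\bf capacity}, such that $H_t=\HH\setminus\beta[0,t]$ for some such
$W$, its {\bf driving function}. The map $g_t$ sends $\beta(t)$ to $W_t$.
\item[(L2)] If $|W|\le L$ on $[0,t]$, then
$\HH\setminus H_t\subset[-L,L]\times[0,2\sqrt t]$.
\item[(L3)] If driving functions converge locally uniformly, then for each
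$t$ the maps $g_t^{-1}$ converge locally uniformly in $\HH$ to the map
associated with the limit.
\end{itemize}
Let $W$ be $\sqrt6$ times a standard Brownian motion. Then almost surely
there is a continuous curve $\beta$ from $0$ to $\infty$ such that, for all
$t$, $H_t$ is the unbounded component of $\HH\setminus\beta[0,t]$
\cite{rs}. The curve $\gamma_{D,a,b}=\phi\circ\beta$ is the {\bf trace of
chordal $SLE_6$} in $D$ from $a$ to $b$.

\section{Lattices and Paths}\label{sec-lat}

Let $\delta{\cal T}$ be the triangular lattice with edges of length
$\delta$. Its sites are the centers of the hexagons of the dual lattice
$\delta{\cal H}$, and a site and its hexagon share a color, blue or yellow.

The following setting is that of~\cite{cn}. A {\bf Jordan set} $D^\delta$
is a finite simply connected set of hexagons whose outside neighbors form
a simple loop of $\delta\cal T$. We call the sites of $D^\delta$
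{\bf interior sites} and those of the loop {\bf boundary sites}. A vertex
on $\partial D^\delta$ is an {\bf e-vertex} if its third edge, the one not
in $\partial D^\delta$, separates two boundary hexagons. Given distinct
e-vertices $a^\delta,b^\delta$, color the boundary sites blue along the
counterclockwise arc from $a^\delta$ to $b^\delta$ and yellow along the
other arc. Color the interior sites by independent fair coins. The
{\bf exploration path} is the simple path of $\delta\cal H$ from
$a^\delta$ to $b^\delta$ with blue on its right and yellow on its left.

We assume from now on that
$(D^\delta,a^\delta,b^\delta)\to(D,a,b)$ as $\delta\to0$. This means that
$a^\delta\to a$, $b^\delta\to b$, and that the loops $\partial D^\delta$
have parametrizations converging uniformly to one of $\partial D$. It is
enough to let $\delta$ run through an arbitrary sequence. ``For small
$\delta$'' means below a threshold that may depend on all constants chosen
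so far.

\subsection{The Exploration Path as a Loewner Chain}\label{sec-explo}

Going around $\partial D^\delta$ one meets each boundary hexagon in a
single stretch, since otherwise its removal would disconnect the loop.
Joining their centers in this order gives a simple polygon; let $\Omega$
be its inside. Extend the exploration path at each end by half of the
third edge. The result $\gamma$ is a simple curve that lies in $\Omega$
except for its endpoints, where it meets $\partial\Omega$ at a right angle.
These changes move the path and the boundary by $O(\delta)$. The sites of
the hexagons bordering $\gamma$ on one side form a connected monochromatic
set, which we call a {\bf bank} of $\gamma$.

By Theorem~\ref{rado} there are conformal maps $\phi^\delta:\HH\to\Omega$,
sending $0$ and $\infty$ to the start and end of $\gamma$, that converge
to $\phi$ uniformly on $\overline\HH\cup\{\infty\}$. By Schwarz reflection
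at the end of $\gamma$, the curve $(\phi^\delta)^{-1}\circ\gamma$ has
unbounded imaginary part. We parametrize $\gamma$ by the capacity of this
curve, so that $\gamma\in C[0,\infty]$, and write $W$ and $g_t$ for the
driving function and the Loewner maps. The dependence on $\delta$ is
suppressed until Sect.~\ref{sec-conv}.

Let $U_t=\Omega\setminus\gamma[0,t]$. The points $\gamma(t)$ and
$\gamma(\infty)$ divide its boundary, in the sense of prime ends, into two
closed arcs: the {\bf yellow side} on the left and the {\bf blue side} on
the right. A site is {\bf known} at time $t$ if it is a boundary site or
its hexagon touches $\gamma[0,t]$. The other interior sites are
{\bf free}. Let ${\cal F}_t$ be generated by $\gamma[0,t]$ and the colors
of the known sites. Two properties will be used.
\begin{itemize}
\item[(P1)] Given ${\cal F}_t$, the free sites have independent fair
colors. The same holds at stopping times.
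\item[(P2)] A lattice path of free sites that begins next to a known site
$v$ can be prolonged, by length less than $2\delta$, to a curve in $U_t$
that starts from the side having the color of $v$.
\end{itemize}
Property (P1) holds because the known colors determine $\gamma[0,t]$ and
the probability space is finite. For (P2), note that an edge with a free
end misses $\gamma[0,t]$. Add the edge to $v$ and, if $v$ is an interior
site, a segment within its hexagon from $v$ to $\gamma[0,t]$.

For $z\in U_t$ and $w=(\phi^\delta)^{-1}(z)$, set
\[
Y_t={\rm Im}\,g_t(w),\qquad \theta_t=\arg(g_t(w)-W_t),\qquad
\Upsilon_t=2Y_t\,\frac{|(\phi^\delta)'(w)|}{|g_t'(w)|}.
\]
Then $\theta_t/\pi$ is the harmonic measure of the yellow side seen from
$z$, and $\Upsilon_t$ is the conformal radius of $U_t$ at $z$. By the
Schwarz lemma and Koebe's quarter theorem,
\begin{equation}\label{koebe}
\dist(z,\partial U_t)\le\Upsilon_t\le4\dist(z,\partial U_t).
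\end{equation}
Equation~(\ref{loewner}) and its consequence
$\partial_t\log g_t'=-2/(g_t-W_t)^2$ give
\begin{equation}\label{flow}
\partial_tY_t^2=-4\sin^2\theta_t,\qquad
\partial_t\log\Upsilon_t=\sin^2\theta_t\;\partial_t\log Y_t^2
=-\frac{4\sin^4\theta_t}{Y_t^2}.
\end{equation}
In particular, for $L>0$ let $w_L=i\sqrt{4L+1}$ and
$z_L=\phi^\delta(w_L)$. At this point we have, for all $t\le L$ and small
$\delta$,
\begin{equation}\label{ref}
Y_t\ge1,\qquad |\partial_tg_t(w_L)|\le2,\qquad
\dist(z_L,\partial U_t)\ge e^{-4L}\Upsilon_0/4\ge\rho_L,
\end{equation}
where $\rho_L>0$ depends neither on $\delta$ nor on the colors.

\subsection{The One-Arm Bound}

Let $V$ be a deterministic set of sites with independent fair colors. We
say that $V$ {\bf shadows} a curve if the curve lies within distance
$2\delta$ of some connected monochromatic subset of $V$. By the
Russo-Seymour-Welsh theorem~\cite{russo,sw} (see Chapter~1
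of~\cite{werner}), the probability of a monochromatic crossing of an
annulus decays as a power of the ratio of its radii. Hence there are
absolute constants $C_0,\alpha>0$ such that, for all $x$, $r$ and $R$,
\begin{equation}\label{arm}
\PP\big(V\text{ shadows a curve of diameter}\ge R\text{ meeting }
\overline B(x,r)\big)\le C_0\Big(\frac{r+\delta}{R}\Big)^{\alpha}.
\end{equation}
We also need this bound in conformal coordinates.

\begin{lemma}\label{confarm}
Given $M,\rho,\kappa,\eta>0$, there are $\eps_0,\delta_0>0$ with the
following property. Let $\delta<\delta_0$ and $\zeta\in\partial\DD$, and
let $h$ map $\DD$ conformally onto $U\subset B(0,M)$ with
$\dist(h(0),\partial U)\ge\rho$. Then the probability that $V$ shadows a
curve $\beta$ in $U$ such that $h^{-1}(\beta)$ meets both
$B(\zeta,\eps_0)$ and the complement of $\overline B(\zeta,\kappa)$ is at
most $\eta$.
\end{lemma}

\pf Take $\eps_0<1$ with $\sqrt{\eps_0}<\kappa/2$. By
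Theorem~\ref{wolff}, for some $r\in(\eps_0,\sqrt{\eps_0})$ the
deterministic crosscut $A=h(\DD\cap\partial B(\zeta,r))$ has length at most
$\ell=7M/\sqrt{\log(1/\eps_0)}$. Any $\beta$ as in the statement meets
$A$, and $h^{-1}(A\cup\beta)$ has diameter at least $\kappa/2$.
Theorem~\ref{beurling}, applied to a curve tracing $A\cup\beta$, gives
$\diam\beta\ge\rho\kappa^2/(4C_1^2)-\ell$. Now apply~(\ref{arm}) to a disc
of radius $\ell$ containing $A$, and take $\eps_0,\delta_0$ small.\epf

\section{Cardy's Formula and the Driving Function}\label{sec-cardy}

Let $I,J$ be disjoint closed boundary arcs of a Jordan domain $Q$. Map $Q$
conformally onto $\HH$ so that they become $[0,S]$ and $[1,\infty]$.
Cardy's formula is the conformal invariant
\[
\Phi_Q(I,J)=F(S),\qquad
F(S)=\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\int_0^S\big(u(1-u)\big)^{-2/3}du.
\]
Its value for the two complementary arcs is $F(1-S)=1-F(S)$. A
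{\bf yellow crossing} of $Q$ is a simple curve from $I$ to $J$ that lies
in $Q$ except for its endpoints and runs along edges of $\delta\cal T$ with
two yellow ends. For smooth $Q$ the usual conventions at the boundary all
give the same limit, by comparison with slightly perturbed domains.

\begin{theorem}\label{smirnov}
\emph{(Smirnov~\cite{smirnov}; see also Chapter~7 of~\cite{br})}
Fix a Jordan domain $Q$ with smooth boundary and arcs $I,J$ as above. For
independent fair colors, the probability of a yellow crossing tends to
$\Phi_Q(I,J)$ as $\delta\to0$.
\end{theorem}

Fix $L\ge1$ and $\lambda\ge2L$, and put
\[
\tau=\tau_L=L\wedge\inf\{t:|W_t|\ge L\},\qquad
S_t=\frac{W_t-g_t(-\lambda)}{g_t(2\lambda)-g_t(-\lambda)}.
\]
To define two events, and without changing $\gamma$, reverse the colors of
the boundary sites outside $\phi^\delta([-\lambda,2\lambda])$. Then
$\partial\Omega$ consists of four arcs of alternating colors. Let $E^Y$
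(resp., $E^B$) be the event that the two yellow (resp., blue) arcs are
joined by a lattice path of that color in $\overline\Omega$. By planar
duality, exactly one of these events occurs.

\begin{theorem}\label{slit}
As $\delta\to0$, $\PP(E^Y\mid{\cal F}_t)-F(S_t)\to0$, uniformly over all
colorings and all $t\le\tau$.
\end{theorem}

\pf For each $\delta$ choose any $t$ and any atom of ${\cal F}_t$ on which
$t\le\tau$, and condition on it. It suffices to find, in every
subsequence, a further subsequence along which the difference tends to
zero.

Let $h:\DD\to U_t$ be conformal with $h(0)=z_L$ and
$h(1)=\gamma(\infty)$. The preimages of $\phi^\delta(-\lambda)$,
$\gamma(t)$, $\phi^\delta(2\lambda)$ and $\gamma(\infty)$ cut
$\partial\DD$ into four arcs, which inherit alternating colors. Call the
two arcs that meet at the preimage of $\gamma(t)$ \emph{near} and the
other two \emph{far}. The numbers $g_t(-\lambda)<W_t<g_t(2\lambda)$ are
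bounded and at least $L$ apart, and by~(\ref{ref}) $g_t(w_L)$ stays in a
compact subset of $\HH$. So, along a subsequence, the four arcs converge
to nondegenerate arcs and $S_t\to S\in(0,1)$. By Montel's theorem
and~(\ref{ref}) we may also assume that $h$ converges locally uniformly to
a conformal map $h_0$. We will show that
\begin{equation}\label{upper}
\limsup\PP(E^B\mid{\cal F}_t)\le1-F(S).
\end{equation}
The same argument with the colors exchanged gives
$\limsup\PP(E^Y\mid{\cal F}_t)\le F(S)$, and the theorem follows.

\emph{A yellow crossing of a fixed domain.} Fix $\eta>0$ and closed arcs
$I,J$ in the interiors of the two limiting yellow arcs. Let $2\kappa$ be
their distance from the limiting blue arcs. Take $\eps_0<1$ from
Lemma~\ref{confarm} with $\rho=\rho_L$, and put $\eps=\eps_0/4$ and
$Q=h_0((1-\eps)\DD)$. By Theorem~\ref{kernel}, a fixed neighborhood of
$\overline Q$ lies in $U_t$ for small $\delta$, and $h^{-1}\circ h_0$ tends
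to the identity locally uniformly, together with its derivative. Hence
$h^{-1}(Q)$ is strictly star-shaped about $0$ and contains
$(1-2\eps)\DD$. By (P1) and Theorem~\ref{smirnov}, with probability tending
to $\Phi_\DD(I,J)$ there is a yellow crossing of $Q$ from
$h_0((1-\eps)I)$ to $h_0((1-\eps)J)$.

On this event, let $\chi$ be the crossing closest to the side of $Q$ that
faces the near blue arc, and let $Q^-$ be the open part of $Q$ between
$\chi$ and that side. Condition on $\chi$. This involves only the ends of
the edges of $\chi$ and of the edges that meet $Q^-$, so the set $V$ of the
remaining free sites still has independent fair colors. Prolong both ends
of $h^{-1}(\chi)$ radially to points $\zeta,\zeta'\in\partial\DD$. The two
radial segments have length at most $2\eps$ and lie outside $h^{-1}(Q)$.
The resulting crosscut $\Lambda$ of $\DD$ separates the far blue arc from
both the near blue arc and $h^{-1}(Q^-)$. For small $\delta$, the points
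$\zeta,\zeta'$ are at distance more than $\kappa$ from the blue arcs.

\emph{A blue crossing must pass around its ends.} Suppose that $E^B$
occurs. Follow a blue path from its last site on the far blue arc to the
next known site. There are free sites in between, because by (L2) the far
blue arc of $\partial\Omega$ stays at distance bounded below from
$\gamma[0,\tau]$ and from the other blue arc. By (P2) we obtain a curve
$\beta$ in $U_t$ whose preimage runs from the far to the near blue arc.
Since $\beta$ misses $\chi$, its preimage meets one of the radial segments.

Let $\beta'$ be $\beta$ stopped when its preimage first comes within
$3\eps$ of $\{\zeta,\zeta'\}$. Then $h^{-1}(\beta')$ lies on the far side
of $\Lambda$. For small $\delta$, Theorem~\ref{beurling} shows that
$\beta'$ is longer than one edge, so it contains free sites. Each such site
$v$ belongs to $V$. Otherwise, being blue, it would be joined to $Q^-$ by
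part of an edge that misses $\chi$. The preimage of this segment has
diameter less than $\eps$ for small $\delta$, so it would miss all of
$\Lambda$, which is impossible. Thus $V$ shadows $\beta'$. By
Lemma~\ref{confarm} at $\zeta$ and at $\zeta'$, this has conditional
probability at most $2\eta$.

We have shown that
$\limsup\PP(E^B\mid{\cal F}_t)\le1-\Phi_\DD(I,J)+2\eta$. Letting
$\eta\to0$ and letting $I,J$ exhaust the limiting yellow arcs
gives~(\ref{upper}).\epf

The next step is the expansion at infinity of~\cite{lsw,icm}.

\begin{lemma}\label{mart}
Fix $L\ge1$ and $0\le s<t$. For each $\delta$ let $\xi$ be
${\cal F}_s$-measurable with $|\xi|\le1$. Then, both for $N_u=W_u$ and for
$N_u=W_u^2-6u$,
\begin{equation}\label{approx}
\lim_{\delta\to0}\EE\big[\xi\,(N_{t\wedge\tau}-N_{s\wedge\tau})\big]=0.
\end{equation}
\end{lemma}

\pf Let $u\le\tau$. For $x\in\{-\lambda,2\lambda\}$,
equation~(\ref{loewner}) gives $g_u(x)=x+2u/x+O(\lambda^{-2})$ as
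$\lambda\to\infty$. Here and below the constants depend only on $L$.
Therefore
\[
S_u=\frac13+\frac{W_u}{3\lambda}+\frac{u}{3\lambda^2}+O(\lambda^{-3}),
\]
and since $F''(1/3)=-F'(1/3)$,
\[
F(S_u)=F(1/3)+F'(1/3)\Big(\frac{W_u}{3\lambda}
-\frac{W_u^2-6u}{18\lambda^2}\Big)+O(\lambda^{-3}).
\]
The two expectations in~(\ref{approx}) are bounded and do not depend on
$\lambda$. Let $(m_1,m_2)$ be a limit point of the pair. Since
$\PP(E^Y\mid{\cal F}_u)$ is a martingale, optional stopping and
Theorem~\ref{slit} give
$\EE[\xi\,(F(S_{t\wedge\tau})-F(S_{s\wedge\tau}))]\to0$ for each
$\lambda$. Hence $6\lambda m_1-m_2=O(\lambda^{-1})$, which forces
$m_1=m_2=0$.\epf

\section{Fresh Points and Tightness}\label{sec-tight}

This section does not use Cardy's formula. We first show that the path
cannot move without reaching a point away from the boundary and from its
own past.

\begin{lemma}\label{fresh}
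Given $R,\eta>0$, there is $\rho>0$ such that, for small $\delta$, the
following holds with probability at least $1-\eta$. Whenever
$0\le s<t\le\infty$ and $|\gamma(t)-\gamma(s)|\ge R$, there is $u\in(s,t)$
with
\[
\dist\big(\gamma(u),\,\partial\Omega\cup\gamma[0,s]\big)\ge\rho.
\]
\end{lemma}

\pf We choose scales $r_1,r_2,r_3,\rho$ in this order.

\emph{Leaving the boundary.} Take a finite set
$P\subset\partial D\setminus\{a,b\}$ that cuts $\partial D$ into closed
arcs of diameter less than $R/9$. There is $r_0>0$ such that, for $x\in P$
and small $\delta$, the disc $B(x,2r_0)$ misses $\gamma(0)$ and contains
boundary sites of only one color. A piece of $\gamma$ in
$\overline B(x,r_0)$ is then shadowed by the interior sites, namely by its
bank of the other color. By~(\ref{arm}) we can fix $r_1>0$ such that, for
small $\delta$,
\begin{equation}\label{avoid}
\dist(\gamma,P)>2r_1
\end{equation}
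with probability at least $1-\eta/2$.

Removing the discs $B(x,r_1)$, $x\in P$, from the arcs leaves disjoint
compact sets. Choose $r_2<\min(r_1,R/9)$ so that their mutual distances
exceed $2r_2$. Under~(\ref{avoid}), a piece of $\gamma$ that stays within
$r_2$ of $\partial D$ stays within $r_2$ of just one of these sets, and so
has diameter less than $R/3$. If $|\gamma(t)-\gamma(s)|\ge R$, then
$\gamma[s,t]$ contains a piece that crosses the annulus of radii $R/3$ and
$2R/3$ about $\gamma(s)$. It therefore contains a point $y$ with
\begin{equation}\label{inside}
\dist\big(y,\,\partial D\cup\{\gamma(s),\gamma(t)\}\big)>r_2.
\end{equation}

\emph{Separating interfaces.} For a site $x$, let $G_x$ be the closed
regular hexagon centered at $x$, made of triangles of $\delta\cal T$, with
side $\lfloor r_2/(2\delta)\rfloor\delta$. For small $\delta$,
$B(x,r_2/3)\subset G_x\subset\overline B(x,r_2/2)$. Suppose that
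$G_x\subset\Omega$. A {\bf chord} is a simple path along $\delta\cal H$
through the inside of $G_x$, joining two points of $\partial G_x$, with
blue on one side and yellow on the other. Its two banks consist of the ends
of the edges of $\delta\cal T$ that it meets. Distinct chords are disjoint,
because a triangle has zero or two edges with ends of different colors.
Consequently \emph{a chord and both of its banks lie on the same side of
any other chord}.

Fix $r_3\le r_2/12$ with $C_0(8r_3/r_2)^\alpha\le1/4$. Call a chord
\emph{central} if it meets $\overline B(x,r_3)$, in which case its diameter
is at least $r_2/4$. Let $n_x$ be the number of central chords. Any $k$
central chords cut $G_x$ into $k+1$ parts, each of which contains a bank of
one of them. So there are at least $k/2$ disjoint banks of one color. By
the van den Berg-Kesten inequality~\cite{bk}, an increasing event of
probability $q$ occurs $j$ times on disjoint sets of sites with
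probability at most $q^j$. With~(\ref{arm}) and $\delta\le r_3$, this gives
$\PP(n_x\ge k)\le2\cdot4^{-k/2}$, and hence $\EE\,n_x\le2$.

For each path $I$ that could be a central chord, fix a point
$p(I)\in I\cap\overline B(x,r_3)$. Let $\rho\le r_2/12$. Call $x$
\emph{bad} if, for some central chord $I$, another chord $J$ meets
$B(p(I),\rho)$. The event that a given $I$ is a chord depends only on the
colors of its banks. The chord $J$ has diameter at least $r_2/6$, and its
bank on the side away from $I$ is disjoint from the banks of $I$. Applying
(\ref{arm}) to the sites of $G_x$ off those banks and summing over $I$, we
get
\begin{equation}\label{bad}
\PP(x\text{ is bad})\le\sum_I\PP(I\text{ is a chord})\,
C_0\Big(\frac{6(\rho+\delta)}{r_2}\Big)^\alpha
\le2C_0\Big(\frac{6(\rho+\delta)}{r_2}\Big)^\alpha .
\end{equation}

\emph{Conclusion.} Choose a deterministic set $X$ of sites, of size
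bounded independently of $\delta$, that comes within $r_3$ of every point
of $\Omega$. By~(\ref{bad}) we can fix $\rho$ so that, for small $\delta$,
with probability at least $1-\eta/2$ no $x\in X$ with $G_x\subset\Omega$ is
bad. Assume this and~(\ref{avoid}). Given $s$ and $t$, take $y$ as
in~(\ref{inside}) and $x\in X$ within $r_3$ of $y$. Then
$G_x\subset B(y,2r_2/3)$, so for small $\delta$ the hexagon $G_x$ lies in
$\Omega$ and contains neither $\gamma(s)$ nor $\gamma(t)$. The passage of
$\gamma$ through $G_x$ that contains $y$ is thus a central chord
$I\subset\gamma(s,t)$, and $\gamma[0,s]\cap G_x$ is a union of other
chords. Hence $B(p(I),\rho)\subset G_x$ misses
$\partial\Omega\cup\gamma[0,s]$. Take $u$ with $\gamma(u)=p(I)$.\epf

The second lemma says that once a point sees almost only one color, the
path is unlikely to approach it.

\begin{lemma}\label{angle}
Let $z\in D$ and $r,\eta>0$, with $\dist(z,\partial D)\ge3r$. Let $\sigma$
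be the hitting time of $\overline B(z,2r)$ by $\gamma$, and let $\theta_t$
refer to the point $z$. There is $\eps>0$ such that, for small $\delta$,
\[
\PP\Big(\gamma\text{ meets }\overline B(z,r)\text{ and }
\min_{t\le\sigma}\sin\theta_t\le\eps\Big)\le\eta.
\]
\end{lemma}

\pf Let $\nu$ be the first time $t\le\sigma$ with $\sin\theta_t\le\eps$.
On the event that there is such a time, condition on ${\cal F}_\nu$. We
have $B(z,2r)\subset U_\nu$. Let $h:\DD\to U_\nu$ be conformal with
$h(0)=z$. One side of $U_\nu$, say the yellow one, has harmonic measure at
most $\eps/2$ from $z$. Its preimage therefore lies in $B(\zeta,2\eps)$ for
some $\zeta\in\partial\DD$.

Suppose that $\gamma$ meets $\overline B(z,r)$. Then its yellow bank
contains a lattice path from a boundary site to a site within $\delta$ of
$\overline B(z,r)$, and the latter is free at time $\nu$. Apply (P2) to the
part of this path after its last known site. We obtain a curve in $U_\nu$,
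shadowed by the free sites, from the yellow side to $B(z,3r/2)$. By the
Schwarz lemma, $h^{-1}(B(z,3r/2))\subset B(0,3/4)$. The claim now follows
from (P1) and Lemma~\ref{confarm}, with $\rho=2r$, $\kappa=1/4$ and
$\eps=\eps_0/2$.\epf

Loewner's equation turns these two lemmas into a modulus of continuity.

\begin{theorem}\label{tight}
Given $R,\eta>0$, there are $t_0>0$ and $T<\infty$ such that, for small
$\delta$, the following holds with probability at least $1-2\eta$:
\[
0\le s<t\le\infty,\quad|\gamma(t)-\gamma(s)|\ge R
\quad\Longrightarrow\quad s<T\ \text{ and }\ t-s>t_0.
\]
Consequently the laws of $\gamma$ in $C[0,\infty]$ are tight as
$\delta\to0$.
\end{theorem}

\pf Take $\rho$ from Lemma~\ref{fresh} and put $r=\rho/17$. Let $Z$ be the
finite set of points of $r{\mathbb Z}^2\cap D$ at distance at least $3r$
from $\partial D$. There is $K$ such that $1/K\le Y_0\le K$ and
$\Upsilon_0\le K$ for all $z\in Z$ and small $\delta$. By
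Lemma~\ref{angle} we can fix $\eps>0$ so that, with probability at least
$1-\eta$, the event in that lemma occurs for no $z\in Z$. Assume this and
the conclusion of Lemma~\ref{fresh}.

Let $|\gamma(t)-\gamma(s)|\ge R$. Take $u$ from Lemma~\ref{fresh} and
$z\in r{\mathbb Z}^2$ within $r$ of $\gamma(u)$. Then
$B(z,16r)\subset U_s$, so $z\in Z$ if $\delta$ is small. The hitting time
$\sigma$ of $\overline B(z,2r)$ satisfies $s<\sigma<t$, and
$\sin\theta\ge\eps$ on $[0,\sigma]$. By~(\ref{koebe}),
\[
\Upsilon_s\ge16r,\qquad 2r\le\Upsilon_\sigma\le8r .
\]
We integrate~(\ref{flow}) three times. First,
$4\eps^2\sigma\le Y_0^2$, so that
\[
s<\sigma\le K^2/(4\eps^2)=:T.
\]
Second, $\log(\Upsilon_0/\Upsilon_\sigma)\ge\eps^2\log(Y_0^2/Y_\sigma^2)$,
so that
\[
Y_\sigma^2\ge K^{-2}(2r/K)^{1/\eps^2}=:c.
\]
Third, since $Y$ is decreasing,
\[
\log2\le\log(\Upsilon_s/\Upsilon_\sigma)\le4(\sigma-s)/c,
\]
so that $t-s>(c\log2)/4=:t_0$.

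Any two sufficiently close points $s<t$ of the compact interval
$[0,\infty]$ satisfy $s\ge T$ or $t-s\le t_0$. As $\gamma(0)\to a$,
tightness follows from the Arzel\`a-Ascoli criterion (Theorem~7.3
of~\cite{billingsley}).\epf

\begin{remark}
The union bounds above run over the sets $P$, $X$ and $Z$. The size of
each is fixed before the small parameter ($r_1$, $\rho$ or $\eps$,
respectively) is chosen. This is why any exponent $\alpha>0$ suffices, and
why the roughness of $\partial D$ plays no role. A union bound over all
possible locations of a narrow passage would need an exponent larger than
the dimension of the set of locations.
\end{remark}

\section{Convergence of the Exploration Path}\label{sec-conv}

We now write $\gamma^\delta$, $W^\delta$, $g^\delta_t$ and $U^\delta_t$ for
the lattice objects.

\begin{lemma}\label{driving}
As $\delta\to0$, $W^\delta$ converges in distribution, for locally uniform
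convergence, to $\sqrt6$ times a standard Brownian motion.
\end{lemma}

\pf Fix $T\ge1$. For $L>T$, Lemma~\ref{mart} with $s=0$ and $\xi=1$ gives
\[
L^2\,\PP\Big(\sup_{[0,T]}|W^\delta|\ge L\Big)
\le\EE\big[(W^\delta_{T\wedge\tau_L})^2\big]\le6T+o(1).
\]
So $\sup_{[0,T]}|W^\delta|$ is tight. Consider the point $z_T$
of~(\ref{ref}) and times $s<t\le T$. A Brownian motion from $z_T$ that
leaves $U^\delta_s$ without hitting $\gamma^\delta[s,t]$ leaves
$U^\delta_s$ and $U^\delta_t$ through sides of the same color. By
Theorem~\ref{beurling},
\[
|\theta_t-\theta_s|\le\pi C_1\sqrt{\diam\gamma^\delta[s,t]/\rho_T}.
\]
Moreover,
\[
W^\delta_t={\rm Re}\,g^\delta_t(w_T)-Y_t\cot\theta_t,
\]
where $g^\delta_t(w_T)$ is $2$-Lipschitz in $t$ and $Y_t\ge1$. A bound on
$|W^\delta|$ therefore keeps $\theta_t$ away from $0$ and $\pi$, and a
modulus of continuity for $\gamma^\delta$ then gives one for $W^\delta$ on
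$[0,T]$. By Theorem~\ref{tight}, the laws of $W^\delta$ are tight.

Let $W$ be a subsequential limit. For all but countably many $L$, the
functional $\tau_L$ is almost surely continuous at $W$. For such $L$, pass
to the limit in~(\ref{approx}), with $\xi$ a bounded continuous function of
the driving function on $[0,s]$. This shows that $W_t$ and $W_t^2-6t$,
stopped at $\tau_L$, are martingales. Since $\tau_L\to\infty$, L\'evy's
characterization of Brownian motion completes the proof.\epf

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $D$ be a Jordan domain and let $a,b$ be distinct points of
$\partial D$. Let $D^\delta$ be Jordan sets with distinct e-vertices
$a^\delta,b^\delta$, such that $(D^\delta,a^\delta,b^\delta)\to(D,a,b)$.
As $\delta\to0$, the exploration path in $D^\delta$ from $a^\delta$ to
$b^\delta$ converges in distribution, for the metric~(\ref{metric}), to
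the chordal $SLE_6$ trace $\gamma_{D,a,b}$.
\end{theorem}

\pf The exploration path is within distance $\delta$ of $\gamma^\delta$,
so it suffices to prove that $\gamma^\delta$ converges in distribution to
$\gamma_{D,a,b}$ in $C[0,\infty]$. By Theorem~\ref{tight} and
Lemma~\ref{driving}, every subsequence has a further subsequence along
which $(\gamma^\delta,W^\delta)$ converges in distribution to a pair
$(\tilde\gamma,W)$, where $W/\sqrt6$ is a standard Brownian motion. By
Skorokhod's representation theorem we may assume almost sure convergence.
Let $g_t$, $H_t$ and $\gamma_{D,a,b}$ be constructed from $W$, and put
$D_t=\phi(H_t)$. We show that $\tilde\gamma=\gamma_{D,a,b}$.

By (L3), for every $t$ the conformal maps
$\phi^\delta\circ(g^\delta_t)^{-1}:\HH\to U^\delta_t$ converge locally
uniformly to $\phi\circ g_t^{-1}:\HH\to D_t$. Since
$\partial U^\delta_t=\partial\Omega\cup\gamma^\delta[0,t]$,
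Theorem~\ref{kernel} gives
\begin{equation}\label{generate}
D_t\cap\tilde\gamma[0,t]=\emptyset,\qquad
\partial D_t\subset\partial D\cup\tilde\gamma[0,t].
\end{equation}
The trace $\gamma_{D,a,b}$ also satisfies~(\ref{generate}), by its
definition. For $t<t'$, $D_{t'}$ is a nonempty proper open subset of the
connected set $D_t$, so there is a point in $D_t\cap\partial D_{t'}$.
By~(\ref{generate}), this point lies on both $\tilde\gamma(t,t']$ and
$\gamma_{D,a,b}(t,t']$. Letting $t'\downarrow t$ gives
$\tilde\gamma(t)=\gamma_{D,a,b}(t)$ for every finite $t$, and both curves
end at $b$.\epf

\appendix
\refstepcounter{section}
\section*{Appendix \thesection: Facts about Conformal Maps}

The four results below are classical.

\begin{theorem}\label{rado}
\emph{(Rad\'o; Theorem~2.11 of~\cite{pommerenke})}
Let $\psi_n,\psi$ map $\DD$ conformally onto Jordan domains, with
$\psi_n(0)=\psi(0)$ and positive derivatives at $0$. If the boundary loops
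of $\psi_n(\DD)$ have parametrizations converging uniformly to one of the
boundary of $\psi(\DD)$, then $\psi_n\to\psi$ uniformly on $\overline\DD$.
\end{theorem}

Since $\psi$ is injective on $\overline\DD$, the preimages of convergent
marked boundary points converge. Composing the $\psi_n$ with a convergent
sequence of M\"obius maps therefore gives the maps $\phi^\delta$ of
Sect.~\ref{sec-explo}.

\begin{theorem}\label{kernel}
\emph{(Carath\'eodory; Sect.~1.4 of~\cite{pommerenke})}
Let conformal maps $h_n$ of $\DD$ (or $\HH$) onto $U_n$ converge locally
uniformly to a conformal map $h$ onto $U$. Then every compact subset of $U$
lies in $U_n$ for large $n$, and $h_n^{-1}\to h^{-1}$ uniformly on it.
Every point of $\partial U$ is a limit of points of $\partial U_n$.
\end{theorem}

\begin{theorem}\label{wolff}
\emph{(Wolff; Proposition~2.2 of~\cite{pommerenke})}
Let $h$ map $\DD$ conformally into $B(0,M)$, and let
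$\zeta\in\partial\DD$ and $0<\eps<1$. Then
\[
\inf_{\eps<r<\sqrt\eps}{\rm length}\;h\big(\DD\cap\partial B(\zeta,r)\big)
\le\frac{2\pi M}{\sqrt{\log(1/\eps)}}.
\]
\end{theorem}

\begin{theorem}\label{beurling}
\emph{(Beurling; Sect.~3.8 of~\cite{lawler})}
There is an absolute constant $C_1$ with the following property. Let $h$
map $\DD$ conformally onto a bounded domain $U$, and let $\beta$ be a curve
in $U$ with an end on $\partial U$. Then the probability that Brownian
motion from $h(0)$ hits $\beta$ before leaving $U$, and the diameter of
$h^{-1}(\beta)$, are both at most
$C_1\sqrt{\diam\beta/\dist(h(0),\partial U)}$.
\end{theorem}

\end{document}
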